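\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Relations and higher multiplications on Ext-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a connected graded locally finite algebra. Lu, Palmieri, Wu
and Zhang proved that, for a suitable $A_\infty$-model of the
Ext-algebra of $A$, the multiplications $m_n$ on tensor powers of
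$\Ext^1_A(k_A,k_A)$ are dual to the relations of $A$. We give a short
proof, which consists of a telescoping sum and one change of generators
in a free algebra. It applies to every minimal space of relations.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Kadeishvili \cite{Ka}, the cohomology of a differential
graded (DG) algebra over a field is an $A_\infty$-algebra in the sense
of Stasheff \cite{St}. In particular, an Ext-algebra carries higher
multiplications $m_3,m_4,\dots$ in addition to its product $m_2$. They
are unique only up to $A_\infty$-isomorphism, and a choice of them is
called a \emph{model}. Keller \cite{Ke2} observed that they record the
relations of the original algebra. For connected graded algebras this
is the main theorem of Lu, Palmieri, Wu and Zhang
\cite[Theorem A]{LPWZ}, and our aim is to prove that theorem simply.

We begin with notation. Fix a field $k$, and write $(-)^{\#}$ for the
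graded dual. Let $A=k\oplus A_1\oplus A_2\oplus\cdots$ be a connected
graded algebra which is locally finite, that is, $\dim A_i<\infty$ for
all $i$. Put $\fm=A_{\geq1}$, and let $Q\cong\fm/\fm^2$ be a graded
complement of $\fm^2$ in $\fm$. Let $T=T(Q)$ be the tensor algebra,
$T_+$ its augmentation ideal, and $I\subset T_+^2$ the kernel of the
multiplication map $\pi\colon T\to A$. A \emph{minimal graded space of
relations} is a graded subspace $R$ with
\[
I=R\oplus(IT_++T_+I).
\]
For $E=\Ext^*_A(k_A,k_A)$ there are standard identifications
$E^1=Q^{\#}$ and $E^2=R^{\#}$; see Lemma \ref{lem-low}. The classes in
$E^1$ are odd, and we identify $(E^1)^{\otimes n}$ with
$(Q^{\otimes n})^{\#}$ according to the Koszul sign rule:
\begin{equation}\label{eq-pair}
\langle x_1\otimes\cdots\otimes x_n,\ y_1\otimes\cdots\otimes y_n\rangle
=(-1)^{n(n-1)/2}\,y_1(x_1)\cdots y_n(x_n).
\end{equation}

\begin{maintheorem}\label{thmA}
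Let $A$ be a connected graded locally finite algebra, and let
$R\subset T(Q)$ be any minimal graded space of relations. Write
$i^n\colon R\to Q^{\otimes n}$ for the component of the inclusion of
tensor length $n$. Then $E=\Ext^*_A(k_A,k_A)$ has a model in which, for
every $n\geq2$, the restriction of $m_n$ to $(E^1)^{\otimes n}$ is
\[
(i^n)^{\#}\colon (E^1)^{\otimes n}=(Q^{\otimes n})^{\#}
\longrightarrow R^{\#}=E^2 .
\]
Every model is carried to such a model by an $A_\infty$-isomorphism
whose first component is the identity.
\end{maintheorem}

As in \cite{LPWZ}, the algebra need not be finitely generated, and a
relation may involve several tensor lengths. In \cite{LPWZ} the space
$R$ is also required to lie in $Q\otimes\theta(\fm)$ for a certain
linear section $\theta$ of $\pi$; we do not need this. The sign in
\eqref{eq-pair} is not displayed in \cite{LPWZ}, but Example
\ref{ex-sign} shows that it cannot be left out in general. It is
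harmless in the following case.

\begin{maincorollary}\label{corB}
If $A$ is finitely generated in degree $1$, then $E$ has a model in
which $m_n\colon(E^1)^{\otimes n}\to R_n^{\#}\subset E^2$ is dual to the
inclusion $R_n\subset A_1^{\otimes n}$ for every $n\geq2$.
\end{maincorollary}

Keller stated the corresponding result for quivers with relations,
without proof, in \cite[Proposition 2]{Ke2}; see also the survey
\cite{Ku}. The proof in \cite{LPWZ} normalizes the relations, builds a
homotopy on the dual bar construction adapted to them, and evaluates
Merkulov's recursive formulas \cite{Me}. K\"ulshammer and Miemietz
\cite{KM} prove an analogue for bocses, also by explicit transfer of
structure. Segal \cite{Se} and Wang-Erickson \cite{WE} use deformation
theory to show, in more general settings, that a model yields a
presentation of a completed algebra. The approach closest to ours goes
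through minimal free DG resolutions. One extends the presentation to
such a resolution of $A$, and then uses bar--cobar duality to recognize
its generators as a model of $\Tor^A(k,k)$. For the latter step, which
also goes back to Keller, see \cite[Section 6]{CK} and
\cite[Section 5.3]{He}; compare \cite{Ta}.

From that approach we take the standard view of an
$A_\infty$-structure as a differential on a free algebra. We do not
construct a resolution, however, and we use neither the acyclicity of
the bar--cobar construction nor a formula for transferred
multiplications. We start from an arbitrary model. A telescoping sum
shows that each relation is a boundary in the free algebra of that
model, and we take the element which it bounds as a new generator. In
the new generators, Theorem \ref{thmA} holds by definition. The
auxiliary facts are classical: Lemma \ref{lem-auto} is a basic device in
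the theory of minimal models (compare \cite{BL}), and Lemma
\ref{lem-low} goes back to Govorov (see \cite{Bo,Ku}). We prove both.
What we quote is Kadeishvili's existence theorem, which is needed to
state the result, and the bar description of $A_\infty$-algebras.

The paper is arranged as follows. Section \ref{sect1} fixes conventions,
and Section \ref{sect2} recalls the bar construction. Theorem \ref{thmA}
is proved in Section \ref{sect3}. The last two sections are not needed
for the proof. Section \ref{sect4} shows that our change of generators
is the identity for the particular model used in \cite{LPWZ}, and
Section \ref{sect5} contains two examples.

\section{Definitions}\label{sect1}

An \emph{$A_\infty$-algebra} is a graded vector space
$X=\bigoplus X^p$ with maps $m_n\colon X^{\otimes n}\to X$ of degree
$2-n$, for $n\geq1$, such that
\[
\sum_{p+q+u=n}(-1)^{p+qu}\,
m_{p+1+u}(\id^{\otimes p}\otimes m_q\otimes\id^{\otimes u})=0
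\]
for all $n$. These are the signs of \cite{Ke1,LPWZ}. Our spaces have a
second grading, the \emph{Adams grading}, induced by that of $A$. All
maps preserve it, and it contributes no signs. In this section
$X=k1\oplus\bar X$, where $1$ is a strict unit and $\bar X$ lies in
positive degrees and negative Adams degrees and is finite-dimensional in
each Adams degree. Strictly unital structures and morphisms on such
spaces are the same as nonunital ones on $\bar X$.

We recall the bar description \cite[Section 3.6]{Ke1}. Let
$s\colon\bar X\to S\bar X$ be the shift, of degree $-1$, and define
$\beta_n$ by $\beta_ns^{\otimes n}=sm_n$. The identities above say that
the coderivation $\beta$ of the tensor coalgebra on $S\bar X$ with
components $\beta_n$ has square zero. A \emph{morphism} $f=(f_n)$ of
$A_\infty$-algebras is a map of these DG coalgebras; its components are
$sf_n(s^{\otimes n})^{-1}$.

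The coalgebra is finite-dimensional in each Adams degree, so we may
equally well use its graded dual. This is the free DG algebra
\[
B^{\#}X=(T(V),d),\qquad V=(S\bar X)^{\#},\qquad
dw=-(-1)^{\deg w}\,w\circ\beta .
\]
Its generators of degree $1-p$ are $V^{1-p}=(\bar X^p)^{\#}$. The
\emph{linear part} of an element of $T(V)$ is its component in $V$. The
linear part of a derivation or an algebra map is obtained by taking
linear parts of its values on generators. Thus:
\begin{itemize}
\item $A_\infty$-structures on $X$ correspond bijectively to
differentials $d$ making $T(V)$ a DG algebra, and $m_1=0$ if and only if
$d$ has linear part zero;
\item morphisms $f\colon X\to Y$ correspond bijectively to DG algebra
maps $\varphi\colon B^{\#}Y\to B^{\#}X$, and the linear part of
$\varphi$ is $f_1^{\#}$.
\end{itemize}
If $v\in(X^2)^{\#}$, then $dv=v\circ\beta$ lies in the tensor algebra on
$V^0=(X^1)^{\#}$. For $y_1,\dots,y_n\in X^1$ we have
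$s^{\otimes n}(y_1\otimes\cdots\otimes y_n)
=(-1)^{n(n-1)/2}sy_1\otimes\cdots\otimes sy_n$, and therefore
\begin{equation}\label{eq-dict}
\langle dv,\ y_1\otimes\cdots\otimes y_n\rangle
=v\bigl(m_n(y_1\otimes\cdots\otimes y_n)\bigr).
\end{equation}
On the left, the length $n$ component of $dv$ is paired as in
\eqref{eq-pair}.

\begin{lemma}\label{lem-auto}
A bigraded algebra endomorphism $\alpha$ of $T(V)$ whose linear part is
the identity is an automorphism.
\end{lemma}

\begin{proof}
The map $\alpha-\id$ raises tensor length. Since $V$ lies in positive
Adams degrees, tensor length is bounded in each Adams degree. So
$\alpha-\id$ is nilpotent in each Adams degree.
\end{proof}

\section{The bar construction and Kadeishvili's theorem}\label{sect2}

The bar construction $BA=\bigoplus_{p\geq0}\fm^{\otimes p}$ is the
tensor coalgebra in which $[a_1|\cdots|a_p]$ has degree $-p$, with
differential
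\[
\delta[a_1|\cdots|a_p]
=\sum_{i=1}^{p-1}(-1)^i[a_1|\cdots|a_ia_{i+1}|\cdots|a_p];
\]
see \cite[Section 19]{FHT}. Its graded dual $C=B^{\#}A$ is the standard
DG algebra computing $E=\Ext^*_A(k_A,k_A)$. We use it, as
\cite[Section 5]{LPWZ} does, for the product and the higher
multiplications on $E$; in particular, this fixes the order of the
factors in a product. With the usual signs, for $c,c'\in C^1$,
\begin{equation}\label{eq-C}
(\partial c)[a|b]=-c[ab],\qquad (cc')[a|b]=-c[a]\,c'[b].
\end{equation}
Both $C$ and $E$ are of the form considered in Section \ref{sect1}.

\begin{definition}
A \emph{model} of $E$ is an $A_\infty$-structure on $E$ with $m_1=0$,
together with a morphism $f\colon E\to C$ such that $f_1$ sends each
class to a cocycle representing it.
\end{definition}

In a model, $f$ is a quasi-isomorphism and $m_2$ is necessarily the
product induced from $C$.

\begin{theorem}[Kadeishvili \cite{Ka}; see {\cite[Section 3.3]{Ke1}}]
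\label{thm-K}
The cohomology of a DG algebra over $k$ has an $A_\infty$-structure with
$m_1=0$ and a morphism $f$ to the DG algebra such that $f_1$ sends each
class to a cocycle representing it.
\end{theorem}

In the presence of an Adams grading, all the maps can be chosen to
preserve it. Applying the theorem to $\bar C$ and adjoining the unit, we
see that $E$ has a model.

Evaluation identifies $(E^p)^{\#}$ with $H^{-p}(BA)$. To describe the
first two of these spaces, define a linear map $w\mapsto\bar w$ from
$T_+^2=Q\otimes T_+$ to $\fm\otimes\fm$ by
\[
\overline{xu}=[x|\pi u]\qquad(x\in Q,\ u\in T_+).
\]

\begin{lemma}\label{lem-low}
The maps $x\mapsto[x]$ and $r\mapsto\bar r$ take values in cycles and
induce isomorphisms $Q\cong H^{-1}(BA)$ and $R\cong H^{-2}(BA)$.
\end{lemma}

\begin{proof}
Clearly $H^{-1}(BA)=\fm/\fm^2$. The cokernel of
$\delta\colon\fm^{\otimes3}\to\fm^{\otimes2}$ is
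$\fm\otimes_A\fm=\fm\otimes_T\fm$. Since $T_+=Q\otimes T$,
multiplication identifies $T_+\otimes_TT_+$ with $T_+^2$. Since
$\fm=T_+/I$, it follows that
\[
\fm\otimes_T\fm\cong T_+^2/(IT_++T_+I),
\]
with the class of $\bar w$ corresponding to that of $w$. The map to
$\fm$ induced by $\delta$ becomes $-\pi$, whose kernel is
$I/(IT_++T_+I)\cong R$.
\end{proof}

These are the identifications $E^1=Q^{\#}$ and $E^2=R^{\#}$ in Theorem
\ref{thmA}. They agree with those of \cite{LPWZ}.

\section{Higher multiplications on Ext-algebras}\label{sect3}

Let $(F,D)=B^{\#}C$; this is the cobar construction on $BA$. It is the
free algebra on $\bigoplus_{p\geq1}\fm^{\otimes p}$, where
$[a_1|\cdots|a_p]$ now has degree $1-p$, and we write its product by
juxtaposition. We have $D[a]=0$ for degree reasons, and \eqref{eq-dict}
and \eqref{eq-C} give
\begin{equation}\label{eq-D}
D[a|b]=[a][b]-[ab].
\end{equation}
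Let $j\colon T\to F$ be the algebra map with $j(x)=[x]$ for $x\in Q$.
Define a linear map $h\colon T_+\to F^{-1}$ by
\[
h(x_1\cdots x_n)=\sum_{i=1}^{n-1}
[x_1]\cdots[x_{i-1}]\,[x_i|\pi(x_{i+1}\cdots x_n)]
\qquad(x_1,\dots,x_n\in Q).
\]

\begin{lemma}\label{lem-h}
For $r\in R$, the linear part of $h(r)$ is $\bar r$, and $Dh(r)=j(r)$.
\end{lemma}

\begin{proof}
The linear part comes from the term $i=1$. By \eqref{eq-D}, applying $D$
to the $i$th term gives
\[
[x_1]\cdots[x_i]\,[\pi(x_{i+1}\cdots x_n)]
-[x_1]\cdots[x_{i-1}]\,[\pi(x_i\cdots x_n)].
\]
The sum telescopes, so $Dh(w)=j(w)-[\pi w]$ for all $w\in T_+$. Finally,
$\pi r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take any model $f\colon E\to C$, and let
\[
\varphi\colon(F,D)\longrightarrow B^{\#}E=(T(V),d)
\]
be the corresponding DG algebra map. Its linear part $f_1^{\#}$ sends
each cycle of $BA$ to its homology class. By Lemma \ref{lem-low},
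$V^0=Q$ and $V^{-1}=\{v_r\mid r\in R\}\cong R$, where $v_r$ is the class
of $\bar r$. In particular, the degree zero part of $T(V)$ is $T$.

Define an algebra endomorphism $\alpha$ of $T(V)$ on generators by
\[
\alpha(x)=\varphi j(x)\quad(x\in Q),\qquad
\alpha(v_r)=\varphi h(r)\quad(r\in R),\qquad
\alpha=\id\ \text{ on }V^{\leq-2}.
\]
The linear parts of $j(x)$ and $h(r)$ are the cycles $[x]$ and $\bar r$,
whose classes are $x$ and $v_r$. So the linear part of $\alpha$ is the
identity, and $\alpha$ is an automorphism by Lemma \ref{lem-auto}. The
algebra maps $\alpha$ and $\varphi j$ agree on $Q$, hence on $T$.
Therefore, by Lemma \ref{lem-h},
\[
d\alpha(v_r)=d\varphi h(r)=\varphi Dh(r)=\varphi j(r)=\alpha(r).
\]
In other words, the differential $d'=\alpha^{-1}d\alpha$ satisfies
\begin{equation}\label{eq-main}
d'(v_r)=r\qquad\text{for all }r\in R.
\end{equation}

Like $d$, the differential $d'$ has linear part zero. The map
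$\alpha^{-1}\varphi\colon(F,D)\to(T(V),d')$ is a DG algebra map with the
same linear part as $\varphi$. So $d'$ and $\alpha^{-1}\varphi$ define a
model of $E$, and $\alpha$ defines an $A_\infty$-isomorphism from the
given model to this one, with first component the identity. By
\eqref{eq-dict} and \eqref{eq-main}, the new multiplications satisfy
\[
m'_n(y_1\otimes\cdots\otimes y_n)(r)
=\langle i^n(r),\ y_1\otimes\cdots\otimes y_n\rangle
\]
for all $y_1,\dots,y_n\in E^1$ and $r\in R$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Here $Q=A_1$, so $i^n$ is the inclusion on $R_n$ and is zero on the
other graded pieces of $R$. Now apply Theorem \ref{thmA}. In this case
the sign in \eqref{eq-pair} may be dropped, at the cost of multiplying
the identification $E^2_{-n}=R_n^{\#}$ by the same sign.
\end{proof}

\begin{corollary}\label{cor-recover}
For every model of $E$ there is an isomorphism of graded algebras
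$A\cong T/(dV^{-1})$. Thus $A$ can be recovered from the maps
$m_n\colon(E^1)^{\otimes n}\to E^2$ of any model.
\end{corollary}

\begin{proof}
We have $T/(dV^{-1})=H^0(T(V),d)\cong H^0(T(V),d')=T/(R)$.
\end{proof}

\section{Merkulov models}\label{sect4}

The proof in \cite{LPWZ} shows that, when $R$ is normalized, one
particular model satisfies the formula of Theorem \ref{thmA}. This
refinement also follows from Section \ref{sect3}.

Choose a graded linear section $\xi\colon\fm^2\to Q\otimes\fm$ of the
multiplication map. Define $\theta\colon\fm\to T_+$, by induction on the
Adams degree, to be the identity on $Q$ and $(\id\otimes\theta)\xi$ on
$\fm^2$. Call $R$ \emph{normalized} if $R\subset Q\otimes\theta(\fm)$.
This is the condition of \cite[Section 5]{LPWZ}, with the sign of $\xi$
arranged so that $\pi\theta=\id$.

A Merkulov model is attached to a splitting
$C=\im\partial\oplus H\oplus L$ with $\ker\partial=\im\partial\oplus H$.
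It is a model in which $f_1$ takes values in $H$ and $f_n$ takes values
in $L$ for $n\geq2$ (see \cite{Me,Ma}), and we need no other property of
it. By Lemma \ref{lem-low},
\[
\fm=Q\oplus\fm^2,\qquad
\fm\otimes\fm=\xi(\fm^2)\oplus\bar R\oplus\delta(\fm^{\otimes3}).
\]
The splitting used in \cite{LPWZ} is dual to these decompositions in
degrees $1$ and $2$:
\[
H^1=Q^{\#},\quad L^1=(\fm^2)^{\#},\qquad
H^2=\bar R^{\#},\quad L^2=\delta(\fm^{\otimes3})^{\#}.
\]

\begin{proposition}
If $R$ is normalized, then $\alpha=\id$ for the Merkulov model of such a
splitting. Hence this model itself satisfies the formula of Theorem
\ref{thmA}.
\end{proposition}

\begin{proof}
The cochains in $L$ vanish on $Q$ and $\bar R$, and those in $H\oplus L$
vanish on $\xi(\fm^2)$. So $\varphi[x]=x$, $\varphi(\bar r)=v_r$ and
$\varphi\xi=0$. For $x\in Q$ and $b\in\fm$, the definition of $h$ gives
\begin{equation}\label{eq-rec}
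h(x\,\theta b)=[x|b]+[x]\,h(\theta b).
\end{equation}
We claim that $\varphi h\theta=0$. This holds on $Q$, since $h(Q)=0$. If
$a\in\fm^2$ and $\xi(a)=\sum[x_i|b_i]$, then \eqref{eq-rec} gives
$\varphi h\theta(a)=\varphi\xi(a)+\sum x_i\,\varphi h\theta(b_i)$, which
is zero by induction on the Adams degree. Since
$R\subset Q\otimes\theta(\fm)$, the claim and \eqref{eq-rec} show that
$\varphi h(r)=\varphi(\bar r)=v_r$ for $r\in R$.
\end{proof}

\section{Examples}\label{sect5}

The first example concerns the choice of relations, and the second the
sign in \eqref{eq-pair}.

\begin{example}
Let $A=k\langle x,y\rangle/(x^2,y^3)$, with $x$ and $y$ in Adams degree
$1$, and let $(x^*,y^*)$ be the dual basis of $E^1$. The relations $x^2$
and $y^3$ give a model with $m_3(x^*\otimes x^*\otimes x^*)=0$. The
relations $x^2$ and $x^3+y^3$ are also minimal. They are not normalized
for any $\theta$, because $x^2\in\ker\pi$ cannot lie in $\theta(\fm)$.
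Theorem \ref{thmA} still applies, and gives a model with
\[
m_3(x^*\otimes x^*\otimes x^*)=m_3(y^*\otimes y^*\otimes y^*)\neq0 .
\]
\end{example}

\begin{example}\label{ex-sign}
Suppose that $\operatorname{char}k\neq2$. Let $Q$ have a basis $x,y$ in
Adams degrees $1,2$, put $z=y+x^2$, and let $A=T/(r)$ with
\[
r=z^2=y^2+yx^2+x^2y+x^4 .
\]
Suppose that some model satisfied the formula of Theorem \ref{thmA} with
the sign omitted from \eqref{eq-pair}. By \eqref{eq-dict}, it would have
\[
dv_r=-y^2-yx^2-x^2y+x^4=2x^4-z^2 .
\]
Corollary \ref{cor-recover} would then give
$T/(z^2)\cong T/(z^2-2x^4)$ as graded algebras. The first algebra has a
nonzero element of degree $2$ with square zero. In the second,
$(\lambda z+\mu x^2)^2=0$ forces $\lambda\mu=0$ and
$\mu^2=-2\lambda^2$, so $\lambda=\mu=0$. Hence there is no such model.
\end{example}

\end{document}
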